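\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Factorization of eta quotients]{Factorization of eta quotients.\\ Counterexamples to the Reducibility\\ and Irreducibility Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A holomorphic eta quotient is reducible if it is a product of two nonconstant holomorphic eta quotients.
Bhattacharya conjectured that a reducible eta quotient of level $N$ always factors on $\Gamma_0(N)$, and that
irreducibility is preserved by rescalings and Atkin--Lehner involutions. He proved both conjectures for prime power levels.
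We will show that both fail at level $3^3\cdot 29^2$.

We will also prove that, given pairs $(n_1,m_1),\ldots,(n_k,m_k)$ of positive integers, there is a holomorphic
eta quotient $f$ of squarefree level $N$ with the following property. For $N\mid M$, the function $f(\nu z)$ factors on
$\Gamma_0(\nu M)$ iff $n_j\mid\nu$ and $m_j\mid M$ for some $j$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

For $z$ in the upper half plane, let
\[
\eta(z)=e^{\pi iz/12}\prod_{n\geq1}(1-e^{2\pi inz}),\qquad \eta_d(z)=\eta(dz).
\]
An eta quotient is a finite product
\[
f=\prod_{d\geq1}\eta_d^{X_d},\qquad X_d\in\Z.
\]
Its weight is $\frac12\sum X_d$, and its level is the least common multiple of the $d$ with $X_d\neq0$.
If the level divides $M$, we call $f$ an eta quotient on $\Gamma_0(M)$. We call $f$ holomorphic if it has no pole at any cusp.
The rescaling of $f$ by a positive integer $\nu$ is $f(\nu z)$. If $n\mid N$ and $(n,N/n)=1$, the Atkin--Lehner involution $W_n$
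acts on eta quotients on $\Gamma_0(N)$, up to constant factors, by
\[
\eta_d\longmapsto\eta_{nd/(n,d)^2}.
\]

A nonconstant holomorphic eta quotient $f$ of level $N$ is \emph{factorizable on} $\Gamma_0(M)$ if $f=gh$, where $g$ and $h$ are
nonconstant holomorphic eta quotients on $\Gamma_0(M)$. It is \emph{reducible} if this happens for some $M$, and \emph{irreducible} otherwise.
It is \emph{quasi-irreducible} if it is not factorizable on $\Gamma_0(N)$.

Irreducible eta quotients were first considered by Zagier \cite{Z}. He conjectured, and Mersmann \cite{M} proved, that up to rescaling
there are only finitely many of each weight. Irreducibility is hard to test, because a factor may have a larger level than the product.
For instance, $\eta^2=\eta_2\cdot(\eta^2/\eta_2)$. Bhattacharya (see \cite{B1,B3,B4}) proposed the following two conjectures.

\medskip\noindent
\textbf{Reducibility Conjecture.} \emph{Every quasi-irreducible holomorphic eta quotient is irreducible.}

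\medskip\noindent
\textbf{Irreducibility Conjecture.} \emph{The rescalings of an irreducible holomorphic eta quotient, and its images under
Atkin--Lehner involutions, are irreducible.}

\medskip\noindent
He showed that the first conjecture implies the second, and that both hold when the level is a prime power.
For general $N$, he showed that a reducible eta quotient of level $N$ factors at some level bounded in terms of $N$ \cite{B3,B4},
and that there are only finitely many quasi-irreducible eta quotients of level $N$ \cite{B2}.
The recent preprint \cite{HZ} connects the factorization of eta quotients with zero-sum sequences. It proves two other conjectures
made by Bhattacharya in 2014 and disproves two that he made in 2026.

Our first result is that both conjectures above fail as soon as the level is allowed two prime divisors.

\begin{theorem}\label{t1}
Let $N=22707=3^3\cdot29^2$ and
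\begin{equation}\label{eq:f}
f=\frac{\eta_1^{3}\,\eta_9^{67}\,\eta_{2523}^{22}\,\eta_{22707}^{6}}
{\eta_3^{22}\,\eta_{27}^{6}\,\eta_{261}^{2}\,\eta_{841}^{3}\,\eta_{7569}^{9}}.
\end{equation}
Then $f$ is a holomorphic eta quotient of weight $28$ and level $N$, and the following hold.
\begin{itemize}
\item[(a)] $f$ is quasi-irreducible, but it is factorizable on $\Gamma_0(3N)$:
\begin{equation}\label{eq:gh}
f=\frac{\eta_1\,\eta_9^{33}\,\eta_{2523}^{11}\,\eta_{22707}\,\eta_{68121}}
{\eta_3^{11}\,\eta_{27}\,\eta_{81}\,\eta_{261}\,\eta_{841}\,\eta_{7569}^{4}}
\cdot
\frac{\eta_1^{2}\,\eta_9^{34}\,\eta_{81}\,\eta_{2523}^{11}\,\eta_{22707}^{5}}
{\eta_3^{11}\,\eta_{27}^{5}\,\eta_{261}\,\eta_{841}^{2}\,\eta_{7569}^{5}\,\eta_{68121}}.
\end{equation}
\item[(b)] $f^\ast:=W_{27}f$ is irreducible, but $f^\ast(3z)$ and $W_{27}f^\ast$ are reducible.
\end{itemize}
\end{theorem}

One may hope that the conjectures survive in some weaker form. Our second result shows that the levels and the rescalings
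needed for a factorization can be prescribed at will.

\begin{theorem}\label{t2}
Let $k\geq1$ and let $(n_1,m_1),\ldots,(n_k,m_k)$ be pairs of positive integers. There is a holomorphic eta quotient $f$ of squarefree level $N$
such that, for every $\nu\geq1$ and every multiple $M$ of $N$, the rescaling $f(\nu z)$ is factorizable on $\Gamma_0(\nu M)$ iff
\[
n_j\mid\nu\quad\mbox{and}\quad m_j\mid M\qquad\mbox{for some }j.
\]
\end{theorem}

The single pairs $(1,2^{c+1})$ and $(n,1)$ give

\begin{corollary}\label{c1}
For each $c\geq1$ there is a reducible holomorphic eta quotient, of squarefree level $N$, that is not factorizable on $\Gamma_0(N^c)$.
For each $n\geq2$ there is an irreducible holomorphic eta quotient $f$ of squarefree level such that $f(\nu z)$ is reducible iff $n\mid\nu$.
\end{corollary}

Behind Theorem \ref{t2} is the fact that divisibility of eta quotients can imitate any linear system on a bounded range.
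Inequalities between vectors are meant coordinatewise.

\begin{theorem}\label{t3}
Let $\Lambda\subset\Z^h$ be the set of integer solutions of a homogeneous linear system with integer coefficients, and let $B\geq1$.
There is a squarefree $N$ and an injective homomorphism $x\mapsto F_x$ from $\Lambda$ to the group of eta quotients on $\Gamma_0(N)$
with the following properties.
\begin{itemize}
\item[(a)] $F_x$ is holomorphic iff $x\geq0$.
\item[(b)] Let $x\in\Lambda\cap[0,B]^h$, and let $g$ be an eta quotient whose level divides a power of $N$. Then $g$ and $F_x/g$ are both
holomorphic iff $g=F_y$ for some $y\in\Lambda$ with $0\leq y\leq x$.
\end{itemize}
\end{theorem}

In Section \ref{sec:2} we restate the basic facts about orders at cusps in terms of Laurent polynomials.
Theorem \ref{t1} is proved in Section \ref{sec:3}, Theorem \ref{t3} in Section \ref{sec:4}, and Theorem \ref{t2} in Section \ref{sec:5}.
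Section \ref{sec:6} contains further examples and a converse to Theorem \ref{t2}. All calculations can be checked by hand.

\section{Orders of eta quotients}\label{sec:2}

For a finite set $P$ of primes, let $\cR_P$ and $\cZ_P$ be the rings of Laurent polynomials in variables $T_p$, $p\in P$,
with real and with integer coefficients, respectively. For $u\in\Z^P$ put $T^u=\prod T_p^{u_p}$ and $d_u=\prod p^{u_p}$. We identify
\[
X=\sum_uX_uT^u\in\cZ_P\qquad\mbox{with}\qquad\prod_u\eta(d_uz)^{X_u}.
\]
Thus eta quotients are polynomials, and the product of eta quotients corresponds to the \emph{sum} of polynomials.
Rescaling is multiplication by a monomial. The involution $W_{p^a}$ replaces each exponent $u_p$ by $a-u_p$.

For $X\in\cR_P$ and $v\in\Z^P$ define the order
\begin{equation}\label{eq:o}
o_v(X):=\sum_uX_u\prod_{p\in P}p^{-|u_p-v_p|}.
\end{equation}
We write $X\preceq Y$ if $o_v(X)\leq o_v(Y)$ for all $v$. This relation is not affected by enlarging $P$,
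by multiplying by $T^u$, or by substituting $T_p^{-1}$ for $T_p$. If all exponents of $T_p$ in $X$ lie in an interval,
then each step of $v_p$ away from that interval divides $o_v(X)$ by $p$. So it is enough to test $X\succeq0$
for $v$ in a box that contains the support of $X$.

For $d,t\mid N$, the order of $\eta_d$ at a cusp of $\Gamma_0(N)$ with denominator $t$ is
\[
\frac{N\,(d,t)^2}{24\,d\,(t^2,N)}=\frac{Nt}{24\,(t^2,N)}\cdot\frac{(d,t)^2}{dt};
\]
see \cite{K} or \cite[Section 3]{B2}. For $d=d_u$ and $t=d_v$ the last factor is $\prod p^{-|u_p-v_p|}$. Hence
\emph{an eta quotient $X$ is holomorphic iff $X\succeq0$.}
By a \emph{proper factor} of $X$ we mean a Laurent polynomial $Y\neq0,X$ with integer coefficients such that $0\preceq Y\preceq X$.

We shall use four simple facts. Fact A is a form of the tridiagonal inverse of the order matrix \cite[Section 3]{B2},
and the substitution in Fact C is the level lowering map of \cite{B3}.

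\medskip\noindent
\textsl{A.} In one variable,
\begin{equation}\label{eq:inv}
X_u=\frac{(p^2+1)\,o_u(X)-p\,o_{u-1}(X)-p\,o_{u+1}(X)}{p^2-1},
\end{equation}
as one checks on monomials. Applying this to each variable in turn, we get for $X\in\cR_P$
\begin{equation}\label{eq:rho}
|X_u|\leq\rho(P)\,\sup_v|o_v(X)|,\qquad \rho(P):=\prod_{p\in P}\frac{p+1}{p-1}.
\end{equation}
In particular, $X$ is determined by its orders.

\medskip\noindent
\textsl{B.} In one variable, again by checking on monomials,
\begin{equation}\label{eq:tail}
p\,o_v(X)-o_{v-1}(X)=\Big(p-\frac1p\Big)\sum_{u\geq v}X_u\,p^{v-u}.
\end{equation}

\medskip\noindent
\textsl{C.} If $X\succeq0$ and $X\neq0$, then the same is true of $X|_{T_\ell=1}$.
Indeed, summing \eqref{eq:o} over $v_\ell\in\Z$ gives $\frac{\ell+1}{\ell-1}$ times the corresponding order of $X|_{T_\ell=1}$.
It follows that such an $X$ has a positive sum of coefficients. It also follows that a proper factor of an element of $\cZ_P$
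remains a proper factor when we set $T_\ell=1$ for all $\ell\notin P$.

\medskip\noindent
\textsl{D.} For each $X\in\cR_P$ there is a constant polynomial $c>0$ with $-c\preceq X\preceq c$.
This is because $p^{-|u-v|}\leq p^{|u|}p^{-|v|}$.

\section{A counterexample with two primes}\label{sec:3}

In this section $T=T_3$ and $S=T_{29}$. For $G,D\in\Z[T^{\pm1}]$ let
\[
\langle G,D\rangle:=(29G-D)-GS+DS^2.
\]
By \eqref{eq:o},
\begin{equation}\label{eq:cols}
o_{(v,w)}(\langle G,D\rangle)=
\begin{cases}
(1-29^{-2})\,o_v(29G-D),&w=0,\\
0,&w=1,\\
(1-29^{-2})\,o_v(D),&w=2.
\end{cases}
\end{equation}
Therefore
\begin{equation}\label{eq:crit}
\langle G,D\rangle\succeq0\quad\mbox{iff}\quad 0\preceq D\preceq29G.
\end{equation}
Now put
\begin{align*}
A_1&:=-1+11T-4T^2+T^3+T^4,\\
A_2&:=-2+11T-5T^2+5T^3-T^4,\\
A&:=A_1+A_2=-3+22T-9T^2+6T^3.
\end{align*}
The eta quotient \eqref{eq:f} is $f=\langle2T^2,A\rangle$, and \eqref{eq:gh} is the identity
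\begin{equation}\label{eq:split}
f=\langle T^2,A_1\rangle+\langle T^2,A_2\rangle.
\end{equation}
Table \ref{tab1} shows that $0\preceq A_i\preceq29T^2$ for $i=1,2$. By \eqref{eq:crit}, both factors in \eqref{eq:gh} are holomorphic.
We also read from the table that
\begin{equation}\label{eq:pins}
0\preceq A\preceq58T^2,\qquad o_2(A)=0,\qquad o_1(58T^2-A)=\tfrac23.
\end{equation}

\begin{table}[ht]
\begin{tabular}{|c|rrrrr|}
\hline
$X$ & $v=0$ & $v=1$ & $v=2$ & $v=3$ & $v=4$\\
\hline
$A_1$ & 184 & 768 & 0 & 96 & 104\\
$A_2$ & 104 & 744 & 0 & 336 & 40\\
$29T^2$ & 261 & 783 & 2349 & 783 & 261\\
\hline
\end{tabular}
\medskip
\caption{The values of $81\,o_v(X)$.}\label{tab1}
\end{table}

\begin{lemma}\label{l1}
No proper factor of $f$ in $\Z[T^{\pm1},S]$ has all its exponents of $T$ at most $3$.
\end{lemma}

\begin{proof}
Suppose that $g=\sum_{j=0}^Kg_jS^j$ is such a factor, with $g_j\in\Z[T^{\pm1}]$ and $g_K\neq0$.

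\smallskip\noindent
\textbf{Step 1.} We show that $K\leq2$. Assume $K\geq3$. By \eqref{eq:tail} in the variable $S$,
\[
\Big(29-\frac1{29}\Big)o_v(g_K)=29\,o_{(v,K)}(g)-o_{(v,K-1)}(g).
\]
Since $0\preceq g\preceq f$ and $f$ has degree $2$ in $S$, both $29\,o_{(v,K)}(g)$ and $o_{(v,K-1)}(g)$ lie between $0$ and $o_{(v,2)}(f)$.
So \eqref{eq:cols} gives $|o_v(g_K)|\leq o_v(A)/29$. By \eqref{eq:pins},
\[
o_2(g_K)=0,\qquad |o_v(g_K)|\leq2\cdot3^{-|v-2|}.
\]
Now \eqref{eq:inv} with $p=3$ bounds the absolute value of the coefficient of $T^u$ in $g_K$ by $\frac12$ if $u=2$,
by $\frac{11}{12}$ if $|u-2|=1$, and by $\frac59$ otherwise. Hence $g_K=0$, a contradiction.

\smallskip\noindent
\textbf{Step 2.} We show that $g=\langle T^2,D\rangle$ for some $D$.
For all $v$ we have $o_{(v,1)}(f)=0$, and so $o_{(v,1)}(g)=0$. This says that $g_0+29g_1+g_2=0$, that is,
$g=\langle G,D\rangle$ with $G=-g_1$ and $D=g_2$. Applying \eqref{eq:crit} to $g$ and to $f-g$ we obtain
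\begin{equation}\label{eq:two}
0\preceq D\preceq A,\qquad 0\preceq29G-D\preceq58T^2-A.
\end{equation}
Adding these gives $0\preceq G\preceq2T^2$. By \eqref{eq:inv}, every coefficient of $G$ is at least
\[
-\frac38\Big(2+\frac29\Big)=-\frac56,
\]
and is therefore nonnegative. The same holds for $2T^2-G$. Thus $G$ is $0$, $T^2$ or $2T^2$.
If $G=0$ then $g=0$ by \eqref{eq:crit}, and if $G=2T^2$ then $f-g=0$. So $G=T^2$.

\smallskip\noindent
\textbf{Step 3.} From \eqref{eq:pins} and \eqref{eq:two} we get $o_2(D)=0$ and $0\leq\frac{29}3-o_1(D)\leq\frac23$. In other words,
\[
81\leq9\,o_1(D)\leq87.
\]
On the other hand, the exponents in $D=\sum D_uT^u$ are at most $3$. So \eqref{eq:tail} with $v=2$ gives
\[
9\,o_1(D)=-8(3D_2+D_3).
\]
There is no multiple of $8$ between $81$ and $87$, and the lemma follows.
\end{proof}

Lemma \ref{l1} shows that $f$ is quasi-irreducible, and we have Theorem \ref{t1}(a).

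Next, $f^\ast=T^3f(T^{-1},S)$. If $f^\ast$ were reducible, then by Fact C it would have a proper factor $g\in\Z[T,S]$.
Then $T^3g(T^{-1},S)$ would be a proper factor of $f$ of the kind excluded by Lemma \ref{l1}. So $f^\ast$ is irreducible.
We already know that $W_{27}f^\ast=f$ is reducible. Finally, $f^\ast(3z)$ corresponds to $T^4f(T^{-1},S)$.
Applying $X\mapsto T^4X(T^{-1},S)$ to \eqref{eq:split} writes it as a sum of two nonzero polynomials, each $\succeq0$.
This completes the proof of Theorem \ref{t1}.

\section{Linear systems and eta quotients of squarefree level}\label{sec:4}

We first introduce a convenient basis. For a prime $q$ and $T=T_q$ let
\[
\psi_a:=\begin{cases}qT^a-T^{a-1},&a\geq1,\\ qT^a-T^{a+1},&a\leq0.\end{cases}
\]
Then
\begin{equation}\label{eq:psi}
o_v(\psi_a)=\begin{cases}(q-q^{-1})\,q^{-|v-a|},&\mbox{if }v\geq a\geq1\mbox{ or }v\leq a\leq0,\\ 0,&\mbox{otherwise.}\end{cases}
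\end{equation}
The matrix expressing $\psi_0,\psi_1$ in terms of $1,T$ has determinant $q^2-1$, and each further $\psi_a$ brings in one new monomial, with
coefficient $q$. So the $\psi_a$ form a basis of the Laurent polynomials over any field in which $q(q^2-1)\neq0$.
Over the rationals, the coordinates of any monomial in this basis lie in $(q^2-1)^{-1}\Z[1/q]$. By \eqref{eq:psi}, the coordinates of
$X=\sum c_a\psi_a$ are given by
\begin{equation}\label{eq:coord}
(q-q^{-1})\,c_a=\begin{cases}
o_a(X)-q^{-1}o_{a-1}(X),&a\geq2,\\
o_a(X),&a=0,1,\\
o_a(X)-q^{-1}o_{a+1}(X),&a\leq-1.
\end{cases}
\end{equation}
For a finite set $Q$ of primes and $a\in\Z^Q$ we put $\Psi_a:=\prod_{q\in Q}\psi_{a_q}(T_q)$.

We now prove a more precise form of Theorem \ref{t3}. Write $\one=(1,\ldots,1)$.

\begin{lemma}\label{l2}
Let $\Lambda$ and $B$ be as in Theorem \ref{t3}, and let $P$ be a finite set of primes. There is a finite set $Q$ of primes, disjoint from $P$,
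and a linear map $J:\R^h\to\cR_Q$ with the following properties.
\begin{itemize}
\item[(i)] For each $w\in\Z^Q$, the linear form $x\mapsto o_w(J(x))$ is either zero or a positive multiple of one coordinate of $x$.
Every coordinate occurs in this way.
\item[(ii)] If $x\neq0$, then $J(x)$ is a polynomial of degree exactly $1$ in each variable. If $x\in\Lambda$, then $J(x)\in\cZ_Q$.
\item[(iii)] If $X\in\cZ_Q$ and $|o_w(X)|\leq B\,o_w(J(\one))$ for all $w$, then $X\in J(\Lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1. Reduction to coefficients $\pm1$.}
Let $K\geq1$ be an integer that bounds the absolute values of the coefficients of the system.
Replace each variable $x_b$ by $2K$ copies $y^+_{b,c}$, $y^-_{b,c}$, $1\leq c\leq K$.
Let $r=2hK$ and let $\delta:\R^h\to\R^r$ be the copying map. Inside $\Z^r$, the set $\delta(\Lambda)$ is defined by the equations
$y^+_{b,c}-y^-_{b,c'}=0$, together with
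\[
\sum_{b:\,a_b>0}\ \sum_{c\leq a_b}y^+_{b,c}-\sum_{b:\,a_b<0}\ \sum_{c\leq-a_b}y^-_{b,c}=0
\]
for each original equation $\sum a_bx_b=0$. In each of these equations $\lambda=0$, the variables $y^+$ have coefficient $0$ or $1$,
and the variables $y^-$ have coefficient $0$ or $-1$. The form $\lambda_0=\sum y^+_{b,c}-\sum y^-_{b,c}$ vanishes on $\delta(\Lambda)$.
So we may use instead the forms $\lambda_0$ and $\lambda_0-2\lambda$, all of whose coefficients are $\pm1$. After renaming the variables,
\begin{equation}\label{eq:signs}
\delta(\Lambda)=\Big\{y\in\Z^r:\ \sum_{i=1}^r\varepsilon_{ji}y_i=0,\ 1\leq j\leq s\Big\},\qquad\varepsilon_{ji}=\pm1,
\end{equation}
where $r,s\geq2$.

\smallskip\noindent
\textbf{Step 2. Choice of the primes.}
Let $\ell_1=2,\ell_2=3,\ldots,\ell_s$ be the first $s$ primes. Fix an integer $t\geq2$ with $2^t>rB$, and put
\[
E:=2(\ell_1\cdots\ell_s)^t.
\]
By Dirichlet's theorem we can choose, one after another, primes $q_1,\ldots,q_r\notin P$ such that
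\begin{equation}\label{eq:q}
q_i>2BE^r,\qquad q_i\equiv\varepsilon_{ji}+\ell_j^t\pmod{\ell_j^{t+1}}\quad(1\leq j\leq s),
\end{equation}
and such that $q_i\equiv2\pmod\ell$ for every prime $\ell\nmid E$ that divides $q_k(q_k^2-1)$ for some $k<i$.
Any such $\ell$ is at least $5$, and so it does not divide $q_i(q_i^2-1)$. Consequently the $q_i$ are distinct, and
\begin{itemize}
\item[($\alpha$)] $E$ divides $q_i^2-1$, and the quotient is prime to $E$;
\item[($\beta$)] a prime $\ell\nmid E$ divides $q_i(q_i^2-1)$ for at most one $i$.
\end{itemize}
Let $Q=\{q_1,\ldots,q_r\}$ and identify $\Z^Q$ with $\Z^r$. Let $\be_1,\ldots,\be_r$ be the unit vectors, and define
\[
J(x):=\frac1E\sum_{i=1}^ry_i\Psi_{\be_i},\qquad y=\delta(x).
\]

\smallskip\noindent
\textbf{Step 3. Proof of (i) and (ii).}
Cut $\Z^r$ into $2^r$ orthants, according as each coordinate is $\leq0$ or $\geq1$. Let $O_i$ be the orthant containing $\be_i$,
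and let $O=O_1\cup\cdots\cup O_r$. By \eqref{eq:psi}, $o_w(J(x))=0$ for $w\notin O$, while
\begin{equation}\label{eq:oJ}
o_w(J(x))=\frac{y_i}E\prod_{k=1}^r(q_k-q_k^{-1})\,q_k^{-|(w-\be_i)_k|},\qquad w\in O_i.
\end{equation}
This proves (i).

If $y_i\neq0$, then $o_{\be_i}(J(x))\neq0$. Switching the $k$th coordinate of $\be_i$ between $0$ and $1$ takes us out of $O$,
and the order becomes zero. This could not happen if $J(x)$ were independent of $T_{q_k}$. So $J(x)$ has degree $1$ in each variable.

Since $\psi_1+q\psi_0=q^2-1$, we have $\Psi_{\be_i}\equiv-q_i\Psi_0\pmod E$. Thus for $y\in\delta(\Lambda)$ it remains to show that
$E$ divides $\sum q_iy_i$. By \eqref{eq:signs} and \eqref{eq:q},
\[
\sum_iq_iy_i\equiv\ell_j^t\sum_iy_i\pmod{\ell_j^{t+1}},\qquad1\leq j\leq s,
\]
and $\sum y_i$ is even by \eqref{eq:signs}. This proves (ii).

\smallskip\noindent
\textbf{Step 4. Proof of (iii).}
Write $X=\sum c_a\Psi_a$, and apply \eqref{eq:coord} in each variable. This expresses $c_a$ through the orders of $X$ in the orthant of $a$.
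Hence $c_a=0$ for $a\notin O$. For $a\in O_i$, the hypothesis and \eqref{eq:oJ} give
\[
|c_a|\leq\frac BE\prod_{k:\,(a-\be_i)_k\neq0}2\,q_k^{-|(a-\be_i)_k|}.
\]
By the first condition in \eqref{eq:q},
\begin{equation}\label{eq:small}
|c_{\be_i}|\leq B/E,\qquad |c_a|<E^{-r}\quad\mbox{for }a\notin\{\be_1,\ldots,\be_r\}.
\end{equation}

We claim that the $\Psi_a$ with $a\in O$ are linearly independent modulo every prime $\ell\nmid E$.
By ($\beta$) there is an index $k$ such that the $\psi_a(T_{q_i})$ form a basis modulo $\ell$ for every $i\neq k$.
So a linear relation splits into relations in which all $a_i$ with $i\neq k$ are fixed.
If these fixed coordinates are all $\leq0$, then $a\in O$ forces $a_k\geq1$. Otherwise it forces $a_k\leq0$.
In both cases the $\psi_{a_k}$ that occur are the products of a single polynomial, nonzero modulo $\ell$, with distinct powers of $T_{q_k}$.
They are independent, and the claim follows.

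By the claim, no prime $\ell\nmid E$ divides the least common denominator of the $c_a$. Otherwise, multiplying $X$ by
this denominator and reducing modulo $\ell$ would give a nontrivial relation. On the other hand,
\[
c_a\prod_k(q_k^2-1)\in\Z[1/(q_1\cdots q_r)].
\]
By ($\alpha$) it follows that $E^rc_a\in\Z$. Comparing with \eqref{eq:small}, we find that
\[
X=\sum_{i=1}^rc_i\Psi_{\be_i},\qquad c_i:=c_{\be_i}.
\]

Put $\sigma=\sum q_ic_i$. Up to sign, the coefficients of $\prod_iT_{q_i}$ and of $\prod_{i\neq k}T_{q_i}$ in $X$ are
\begin{equation}\label{eq:sigma}
\sigma\qquad\mbox{and}\qquad q_k\sigma-(q_k^2-1)c_k.
\end{equation}
So $\sigma$ and $(q_k^2-1)c_k$ are integers. Since $(q_k^2-1,E^r)=E$, the number $y_k:=Ec_k$ is an integer, and $|y_k|\leq B$.
Moreover $\sum q_iy_i=E\sigma$, so that
\[
\sum_i\varepsilon_{ji}y_i\equiv0\pmod{\ell_j^t},\qquad1\leq j\leq s.
\]
These sums have absolute value at most $rB<2^t$, and therefore vanish. Thus $y\in\delta(\Lambda)$ and $X\in J(\Lambda)$.
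\end{proof}

To obtain Theorem \ref{t3}, let $N=q_1\cdots q_r$ and $F_x=J(x)$. By (i), $J$ is injective, and $J(x)\succeq0$ iff $x\geq0$.
If $x\in\Lambda\cap[0,B]^h$ and $g\in\cZ_Q$ satisfies $0\preceq g\preceq J(x)$, then $g\preceq BJ(\one)$.
So $g=J(y)$ with $y\in\Lambda$ by (iii), and $0\leq y\leq x$ by (i). The converse is clear.

\section{Eta quotients with prescribed factorization levels}\label{sec:5}

We now prove Theorem \ref{t2}. The plan is to treat the exponents of a factorization as independent variables,
and then to use Lemma \ref{l2} to replace these variables by eta quotients.

Let $P$ be the set of primes dividing $2\prod n_jm_j$. In $\Z^P$ consider the boxes $I_0:=\{0,1\}^P$ and
\[
I_j:=\{u:\ -\ord_p(n_j)\leq u_p\leq\max(1,\ord_p(m_j))\mbox{ for all }p\in P\},\qquad1\leq j\leq k.
\]
Let $V_j\subset\cR_P$ be the space of Laurent polynomials supported in $I_j$, so that $V_0\subset V_j$. Let $V=V_0\oplus\cdots\oplus V_k$,
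with projections $\pi_0,\ldots,\pi_k$, and let
\[
\cK:=\{(\varphi,\gamma_1,\ldots,\gamma_k)\in V:\ 0\preceq\gamma_j\preceq\varphi\mbox{ for all }j\}.
\]
A linear map $L:V\to\cR_P$ is a finite sum $\sum_uL_uT^u$, where the $L_u$ are linear forms on $V$.
Its support is the set of $u$ with $L_u\neq0$. We call a linear map integral if it takes integer points to integer points.

\begin{lemma}\label{l3}
Let $I\supset I_0$ be a box in $\Z^P$. Let $L\neq0,\pi_0$ be an integral linear map $V\to\cR_P$, supported in $I$, such that
$0\preceq L(\xi)\preceq\pi_0(\xi)$ for all $\xi\in\cK$. Then $I\supset I_j$ for some $j\geq1$.
\end{lemma}

\begin{proof}
Call a linear map $H:V_j\to\cR_P$ positive if $\gamma\succeq0$ implies $H(\gamma)\succeq0$. We make two observations.

\smallskip\noindent
\textsl{Observation 1}: If $H$ is positive and $H(1)=0$, then $H=0$.

This is immediate from Fact D.

\smallskip\noindent
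\textsl{Observation 2}: If $H:V_0\to\cR_P$ is integral, and both $H$ and $\mathrm{id}-H$ are positive, then $H=0$ or $H=\mathrm{id}$.

Indeed, by Fact C the sums of the coefficients of $H(1)$ and of $1-H(1)$ are nonnegative integers, and they add up to $1$.
So one of these two Laurent polynomials is zero, and Observation 1 applies.

\smallskip
Write $L(\varphi,\gamma_1,\ldots,\gamma_k)=H_0(\varphi)+\sum_{j\geq1}H_j(\gamma_j)$. Taking all $\gamma_j=0$, we see from Observation 2
that $H_0$ is $0$ or $\mathrm{id}$. After replacing $L$ by $\pi_0-L$ if necessary, we may assume that $H_0=0$.
Then $H_j\neq0$ for some $j\geq1$. Fix this $j$, and set $\gamma_i=0$ for $i\neq j$.
Taking for $\varphi$ a large constant shows that $H_j$ is positive, and so $H_j(1)\neq0$.
Taking $\gamma_j=\varphi$ shows that Observation 2 applies to the restriction of $H_j$ to $V_0$. Hence
\begin{equation}\label{eq:id}
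H_j(\varphi)=\varphi\qquad\mbox{for all }\varphi\in V_0.
\end{equation}

Fix $p\in P$, and let $[-\alpha,\beta]$ be the corresponding side of $I_j$. Consider
\[
Y:=T_p^\beta-p^{-\beta}\in V_j,\qquad\Theta:=\sum_{a\in I_0,\ a\neq0}\Psi_a\in V_0.
\]
Both $o_v(Y)$ and $o_v(\Theta)$ vanish on the orthant $v\leq0$. For all other $v$, \eqref{eq:psi} gives $o_v(\Theta)\geq o_v(1)$.
So by Fact D we have $-c\Theta\preceq Y\preceq c\Theta$ for some $c>0$. Apply $H_j$ and use \eqref{eq:id}. With $X:=H_j(T_p^\beta)$ we get
\[
-c\Theta\preceq X-p^{-\beta}\preceq c\Theta.
\]
Thus $o_v(X-p^{-\beta})=0$ for $v\leq0$. When all coordinates of $v$ are sufficiently negative, this reads
\[
\sum_uX_u\,d_u^{-1}=p^{-\beta}.
\]
The $X_u$ are integers, so some $u$ with $X_u\neq0$ has $u_p\geq\beta$. This $u$ lies in $I$.

In the same way, take $Y=T_p^{-\alpha}-p^{-\alpha}$, the orthant $v\geq\one$, and the sum $\Theta$ over $a\in I_0$, $a\neq\one$.
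For $X=H_j(T_p^{-\alpha})$ we find that $\sum_uX_ud_u=p^{-\alpha}$. So some $u\in I$ has $u_p\leq-\alpha$.
Since $p$ was arbitrary, $I\supset I_j$.
\end{proof}

\noindent
\textbf{Construction of $f$.}
The cone $\cK$ is defined by finitely many rational linear inequalities, and $(2,1,\ldots,1)$ is an interior point.
So we can choose integer points $\kappa_1,\ldots,\kappa_h\in\cK$ that generate $\cK$ as a cone and generate the lattice of integer points of $V$ as a group.
Identify a linear form $x$ on $V$ with the vector
\[
(x(\kappa_1),\ldots,x(\kappa_h))\in\R^h.
\]
Then $x$ is nonnegative on $\cK$ iff this vector is $\geq0$. The integral forms correspond exactly to the integer vectors that satisfy
all linear relations holding among the $\kappa_i$. Let $\Lambda$ be the set of these vectors. Apply Lemma \ref{l2} to $\Lambda$, $P$ and
\[
B:=\rho(P)\sum_{u\in I_0}\|(\pi_0)_u\|_\infty.
\]
For a linear map $L:V\to\cR_P$ define
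\[
\widehat L:=\sum_uJ(L_u)\,T^u\in\cR_{P\cup Q}.
\]
The map $L\mapsto\widehat L$ is injective, and $\widehat L$ has integer coefficients if $L$ is integral.
Since $o_{(v,w)}(\widehat L)=o_w(J(o_v\circ L))$, Lemma \ref{l2}(i) gives
\begin{equation}\label{eq:hat}
\widehat L\succeq0\quad\mbox{iff}\quad L(\xi)\succeq0\mbox{ for all }\xi\in\cK.
\end{equation}
We take
\[
f:=\widehat{\pi_0}.
\]
This is a holomorphic eta quotient. By Lemma \ref{l2}(ii), its level $N$ is the product of all primes in $P\cup Q$.
Let $\nu\geq1$ and $N\mid M$.

\medskip\noindent
\textbf{Sufficiency.}
By \eqref{eq:hat}, $\widehat{\pi_j}$ is a proper factor of $f$ for each $j\geq1$. Both $\widehat{\pi_j}$ and $f-\widehat{\pi_j}$ are supported in
$I_j\times\{0,1\}^Q$. If $n_j\mid\nu$ and $m_j\mid M$, then their rescalings by $\nu$ are eta quotients on $\Gamma_0(\nu M)$.
So $f(\nu z)$ is factorizable on $\Gamma_0(\nu M)$.

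\medskip\noindent
\textbf{Necessity.}
Suppose that $f(\nu z)$ is factorizable on $\Gamma_0(\nu M)$. Undo the rescaling and use Fact C. We obtain a proper factor
\[
g=\sum_{u\in I}g_uT^u,\qquad g_u\in\cZ_Q,
\]
of $f$, where $I\supset I_0$ is the box in $\Z^P$ given by $-\ord_p(\nu)\leq u_p\leq\ord_p(M)$.
Fix $w\in\Z^Q$. The orders of $\sum_uo_w(g_u)T^u\in\cR_P$ are the numbers $o_{(v,w)}(g)$, and
\[
0\leq o_{(v,w)}(g)\leq o_{(v,w)}(f)\leq o_w(J(\one))\sum_{u\in I_0}\|(\pi_0)_u\|_\infty.
\]
By \eqref{eq:rho} it follows that $|o_w(g_u)|\leq B\,o_w(J(\one))$. This holds for every $w$, so $g_u\in J(\Lambda)$ by Lemma \ref{l2}(iii).
Therefore $g=\widehat L$ for an integral linear map $L\neq0,\pi_0$ supported in $I$.
By \eqref{eq:hat}, $L$ satisfies the hypotheses of Lemma \ref{l3}. Hence $I\supset I_j$ for some $j\geq1$, and so
$n_j\mid\nu$ and $m_j\mid M$. This completes the proof of Theorem \ref{t2}.

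\section{Concluding Remarks}\label{sec:6}

Theorem \ref{t2} has a simple converse. Let $f$ be any holomorphic eta quotient of level $N$, and consider the pairs $(\nu,M)$ with $N\mid M$
for which $f(\nu z)$ is factorizable on $\Gamma_0(\nu M)$. This set is closed under passing to multiples of $\nu$ and of $M$.
By Fact C, membership depends only on the exponents in $\nu$ and $M$ of the primes dividing $N$.
So by Dickson's lemma the set has finitely many minimal elements. If it is not empty, it therefore has the shape described in Theorem \ref{t2}.

The example of Theorem \ref{t1} belongs to an infinite family. Replace $29$ by any prime $q=29+8t$ with $t\geq0$, and replace $A_i$ by $A_i+t(3T-T^2)$.
This leaves $o_v(qT^2-A_i)$ unchanged for $v\leq1$, and leaves $o_v(A_i)$ unchanged for $v\geq2$.
The proof goes through, since $[3q-6,3q]$ contains no multiple of $8$. Thus both conjectures fail at all these levels $27q^2$.

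The levels produced in Section \ref{sec:5} are very large, but the same idea gives a small squarefree example.
Take $q_1=19$, $q_2=73$ and $J(y)=(y_1\Psi_{\be_1}+y_2\Psi_{\be_2})/72$. Here $(q_1^2-1,q_2^2-1)=72$.
By \eqref{eq:sigma} and the congruences $\Psi_{\be_i}\equiv-q_i\Psi_0\pmod{72}$, the coefficients of $J(y)$ are integers iff $y$ lies in
\[
\Lambda':=\{y\in\Z^2:\ y_1+19y_2\equiv0\pmod{72}\}.
\]
Let $U=J(19,-1)$ and $U'=J(4,-4)$, and put
\[
F:=-U-U'+(3U-U')T_2,\qquad G:=-U'T_2+UT_2^2.
\]
Taking orders in the variable $T_2$ alone, we find that the triple $(4o_0,2o_1,4o_2)$ is
\begin{align*}
&\big(J(14,22),\,J(83,7),\,J(83,7)\big)&&\mbox{for }F,\\
&\big(J(11,7),\,J(11,7),\,J(68,4)\big)&&\mbox{for }G.
\end{align*}
So $G$ is a proper factor of $F$, which has level $2774=2\cdot19\cdot73$.
A factor of $F$ on $\Gamma_0(2774)$ has order zero wherever $F$ does. Hence it is $J(x)+J(y)T_2$, where $x,y\in\Lambda'$ and
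\[
0\leq2x+y\leq(7,11),\qquad0\leq x+2y\leq(83,7).
\]
The sum of the coordinates of a point of $\Lambda'$ is divisible by $18$. So, after passing to the complementary factor if necessary, $2x+y=0$.
Then $0\leq-x\leq(27,2)$, and the only such point of $\Lambda'$ is $0$. Thus $F$ is quasi-irreducible and reducible.

We do not know the least level, or the least weight, of a counterexample to the Reducibility Conjecture.

\end{document}
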